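\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\pa}{\partial}

\begin{document}

\begin{center}
{\Large \textbf{A pointwise proof of the classification of nonsingular
multidimensional Dubrovin--Novikov brackets}}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mokhov proved that a nondegenerate multidimensional Poisson bracket of
hydrodynamic type has constant coefficients in suitable local coordinates
if one of its metrics forms a nonsingular pair with each of the others.
We give a short proof of this theorem for any number $N$ of components and
any dimension $n$. The Jacobi identity, evaluated on three plane waves at a
constant field, gives two linear relations for the coefficients that have to
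vanish. In an eigenbasis at a single point these relations have only the
zero solution. The only result quoted in the proof is the classical
one-dimensional theorem of Dubrovin and Novikov.
\end{abstract}

\section{Introduction}

This paper concerns the reduction to a constant form of
{\it multidimensional Dubrovin--Novikov brackets}. These are the Poisson
brackets
\begin{equation}\label{br}
\{I,J\}=\sum_{\alpha=1}^n\int \frac{\delta I}{\delta u^i}
\left(g^{ij\alpha}(u)\frac{d}{dx^\alpha}
+b^{ij\alpha}_s(u)\frac{\pa u^s}{\pa x^\alpha}\right)
\frac{\delta J}{\delta u^j}\,d^nx
\end{equation}
on local functionals of a field $u(x^1,\dots,x^n)$ with values in a manifold
$M$. Here $u^1,\dots,u^N$ are local coordinates on $M$, the coefficients are
smooth, and repeated Latin indices are summed. The tensors $g^{ij\alpha}$ are
the {\it metrics} of the bracket. The bracket is {\it nondegenerate} if
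$\det(g^{ij\alpha})\ne0$ for every $\alpha$, and {\it constant} if all
$g^{ij\alpha}$ are constant and all $b^{ij\alpha}_s$ vanish. Two metrics $g$
and $h$ form a {\it nonsingular pair} if $\det(h-\lambda g)$ has $N$ distinct
roots, real or complex.

Dubrovin and Novikov showed in \cite{DN83} that for $n=1$ every nondegenerate
bracket can be made constant. In \cite{DN84} they observed that this fails
for $n=2$ and raised the classification problem. Mokhov found the complete
system of tensor relations for nondegenerate brackets in \cite{M88}. In
\cite{M08} he proved that such a bracket can be made constant whenever one
metric forms nonsingular pairs with all the others. His proof starts from the
tensor relations and deduces that the metrics are compatible. It then uses
the theory of compatible metrics and the Nijenhuis theorem \cite{N} to obtain
coordinates, possibly complex, in which two metrics are diagonal throughout a
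domain, and compares their Christoffel symbols in these coordinates.

Ferapontov, Lorenzoni and Savoldi gave a second proof, which covers all
diagonalizable pairs \cite[Theorem 6]{FLS}. From Mokhov's relations they
derive a Killing equation and the vanishing of a Nijenhuis tensor. They then
apply the splitting lemma of Bolsinov and Matveev \cite{BM} and extend the
splitting to the metrics. Thus both proofs depend on an integrability theorem
that supplies coordinates adapted to the eigenspaces.

We show that such coordinates are unnecessary: it suffices to diagonalize two
symmetric matrices at one point. Compatible metrics, the Nijenhuis tensor and
the splitting lemma all drop out, and no eigenvalue or eigenvector is
differentiated. The complete system of tensor relations is not needed either.
We use only two consequences of the Jacobi identity, and derive both by one
substitution in Section 3. The theorem follows in Section 4.

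\section{Dubrovin--Novikov brackets and flat coordinates}

Skew-symmetry and the Jacobi identity are local conditions on the
coefficients of (\ref{br}), independent of boundary conditions. We may
therefore let $x$ range over the torus $(\mathbb R/2\pi\mathbb Z)^n$, with
total volume normalized to $1$. As usual, the density of a functional may
depend explicitly on $x$. Under a change of coordinates on $M$ each of the
$n$ summands in (\ref{br}) is transformed separately.

\begin{lem}\label{del}
If some summands of a Poisson bracket {\rm(\ref{br})} are deleted, together
with the corresponding variables $x^\alpha$, the result is a Poisson bracket.
\end{lem}

Indeed, consider the functionals whose densities do not contain the deleted
variables explicitly. They are closed under (\ref{br}). Restrict them to the
fields that do not depend on the deleted variables. At such a field the
variational derivatives do not depend on these variables either, and they
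equal the variational derivatives of the restricted functionals. Hence the
deleted summands vanish, and restriction takes (\ref{br}) to the shortened
bracket. Every local functional in the remaining variables is such a
restriction, so skew-symmetry and the Jacobi identity are inherited.

We shall use the following classical result, which also underlies both
earlier proofs.

\begin{teo}[Dubrovin and Novikov \cite{DN83}]\label{dn}
For a nondegenerate Poisson bracket {\rm(\ref{br})} with $n=1$, there are
local coordinates around every point of $M$ in which the bracket is constant.
\end{teo}

Let $n$ be arbitrary and $\det(g^{ij1})\neq0$. By Lemma \ref{del},
Theorem \ref{dn} applies to the first summand of (\ref{br}). It gives local
{\it flat coordinates}, in which
\begin{equation}\label{flat}
g^{ij1}={\rm const},\qquad b^{ij1}_s=0.
\end{equation}

\section{Tensor relations}

We work in flat coordinates. Fix $\beta\ne1$ and put
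\[
g^{ij}=g^{ij1},\qquad h^{ij}=g^{ij\beta},\qquad b^{ij}_s=b^{ij\beta}_s,
\qquad \pa_s=\pa/\pa u^s .
\]

\begin{lem}\label{rel}
The matrices $g$ and $h$ are symmetric, and at every point
\begin{align}
\pa_s h^{ij}&=b^{ij}_s+b^{ji}_s, \label{S}\\
h^{ks}b^{ji}_s&=h^{js}b^{ki}_s, \label{A}\\
g^{ks}b^{ji}_s&=-g^{is}\bigl(b^{jk}_s+b^{kj}_s\bigr). \label{B}
\end{align}
\end{lem}

Let us prove this. By Lemma \ref{del} we may keep only the variables $x^1$
and $x^\beta$, which we rename $x$ and $y$. Fix $i,j,k$, take functions
$\xi,\eta,\zeta$ of $(x,y)$, and put
\[
I=\int\xi u^i,\qquad J=\int\eta u^j,\qquad K=\int\zeta u^k .
\]
Then
\begin{equation}\label{IJ}
\{I,J\}=\int\xi\bigl(g^{ij}\eta_x+h^{ij}\eta_y+b^{ij}_su^s_y\,\eta\bigr).
\end{equation}
After an integration by parts, the identity $\{I,J\}+\{J,I\}=0$ reads
\[
\int\xi\Bigl((g^{ij}-g^{ji})\eta_x+(h^{ij}-h^{ji})\eta_y
+(b^{ij}_s+b^{ji}_s-\pa_sh^{ji})u^s_y\,\eta\Bigr)=0 .
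\]
Since $\xi$, $\eta$ and $u$ are arbitrary, $g$ and $h$ are symmetric and
(\ref{S}) holds.

Now vary (\ref{IJ}) at a constant field $u\equiv p$. The terms containing
derivatives of $b$ have the factor $u_y=0$, so by (\ref{S})
\[
\frac{\delta\{I,J\}}{\delta u^s}
=(\pa_sh^{ij})\,\xi\eta_y-b^{ij}_s(\xi\eta)_y
=b^{ji}_s\,\xi\eta_y-b^{ij}_s\,\xi_y\eta ,
\]
with all coefficients taken at $p$. At this field, therefore,
\begin{equation}\label{IJK}
\{\{I,J\},K\}=\int\bigl(b^{ji}_s\,\xi\eta_y-b^{ij}_s\,\xi_y\eta\bigr)
\bigl(g^{ks}\zeta_x+h^{ks}\zeta_y\bigr).
\end{equation}
The Jacobi identity is trilinear in $\xi,\eta,\zeta$, so we may substitute the
complex plane waves
\[
\xi=e^{\sqrt{-1}\,mx},\qquad \eta=e^{\sqrt{-1}\,y},\qquad
\zeta=e^{-\sqrt{-1}\,(mx+y)},\qquad m\in\mathbb Z .
\]
As $\xi\eta\zeta=1$, formula (\ref{IJK}) and its cyclic permutations give
\begin{align*}
\{\{I,J\},K\}&=m\,g^{ks}b^{ji}_s+h^{ks}b^{ji}_s,\\
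\{\{J,K\},I\}&=m\,g^{is}\bigl(b^{jk}_s+b^{kj}_s\bigr),\\
\{\{K,I\},J\}&=-h^{js}b^{ki}_s .
\end{align*}
The sum vanishes for all $m$. Its constant term gives (\ref{A}), and the
coefficient of $m$ gives (\ref{B}). The lemma is proved.

\medskip

The relations themselves are known. For nondegenerate $h$, (\ref{S}) and
(\ref{A}) are the Levi-Civita conditions of \cite{DN83}. Relation (\ref{B})
combines a symmetry relation of \cite{DN84} with the cyclic relation of
\cite{M88}. It appears in this form in \cite[Section 3]{FLS}; see \cite{St}
for an algebraic formulation. Testing the Jacobi identity on linear
functionals is also standard. Our substitution is a small part, written in
Fourier modes, of the $\lambda$-bracket calculation by which Casati \cite{C}
recovers all of Mokhov's conditions.

\section{Classification theorem}

\begin{teo}[Mokhov \cite{M08}]\label{main}
Let $N$ and $n$ be arbitrary. Suppose that a nondegenerate Poisson bracket
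{\rm(\ref{br})} has a metric that forms a nonsingular pair with each of its
other metrics. Then there are local coordinates around every point of $M$ in
which the bracket is constant.
\end{teo}

Let the distinguished metric be $g^{ij1}$. We prove that the bracket is
already constant in the flat coordinates (\ref{flat}). Fix $\beta\neq1$ and a
point $p$, and keep the notation of Section 3.

Regard the arrays $g^{ij}$, $h^{ij}(p)$, $b^{ij}_k(p)$ as tensors on
$\mathbb C^N$. Relations (\ref{A}) and (\ref{B}) are formed by contractions,
so they hold in every basis. Since the roots $\lambda_1,\dots,\lambda_N$ of
$\det(h(p)-\lambda g)$ are distinct, there is a basis of covectors $e^i$ with
$h(e^i,\cdot)=\lambda_i\,g(e^i,\cdot)$. By symmetry,
$(\lambda_i-\lambda_j)\,g(e^i,e^j)=0$. So this basis is orthogonal for the
nondegenerate form $g$, and after rescaling
\begin{equation}\label{diag}
g^{ij}=\delta^{ij},\qquad h^{ij}(p)=\lambda_i\delta^{ij}.
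\end{equation}
From here on there is no summation. Relations (\ref{A}) and (\ref{B}) become
\begin{equation}\label{AB}
\lambda_k\,b^{ji}_k=\lambda_j\,b^{ki}_j,\qquad\quad
b^{ji}_k=-\bigl(b^{jk}_i+b^{kj}_i\bigr).
\end{equation}
The second equation shows that $b^{ji}_k$ is symmetric in $j$ and $k$. The
first then says that $(\lambda_k-\lambda_j)\,b^{ji}_k=0$, whence
\begin{equation}\label{off}
b^{ji}_k=0\qquad\mbox{for all $i$ and all $j\ne k$}.
\end{equation}
For $k=j$ the second equation is
\[
b^{ji}_j=-2\,b^{jj}_i .
\]
If $i\neq j$, the right-hand side vanishes by (\ref{off}). If $i=j$, the
equation says that $3b^{jj}_j=0$. Thus $b(p)=0$ in this basis, and hence in
the original real basis too.

Since $p$ and $\beta$ were arbitrary, all the coefficients $b^{ij\beta}_k$
vanish identically in the flat coordinates. By (\ref{S}), all the metrics are
constant. The theorem is proved.

\medskip

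The step $k=j$ is the pointwise counterpart of Mokhov's use of the cyclic
relation at the end of his proof. The saving is in (\ref{off}), which he
obtains by computing in diagonalizing coordinates.

The following two remarks are not needed for Theorem \ref{main}. They show
that the same argument works under weaker hypotheses.

\begin{rem}\rm
Only the nondegeneracy of $g^{ij1}$ was used. Moreover, if $M$ is connected,
each pair $g,h$ need only be nonsingular at one point $p_0$. Indeed, the set
where $hg^{-1}$ has the same characteristic polynomial as at $p_0$ is closed.
It is also open: near any of its points the pair is nonsingular, so the proof
above makes $g$ and $h$ constant there. This set is therefore all of $M$.
\end{rem}

\begin{rem}\rm
One more step gives the extension due to Ferapontov, Lorenzoni and Savoldi
\cite{FLS}: it is enough that, for each $\beta$, the matrix $L=hg^{-1}$ be
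diagonalizable over $\mathbb C$ at every point.

In this case the eigenspaces are mutually orthogonal, so a basis satisfying
(\ref{diag}) still exists. We only have to prove (\ref{off}) when $j\ne k$ and
$\lambda_j=\lambda_k=\lambda$. Let $\mu_u(t)$ be the monic minimal polynomial
of $L(u)$. Its degree is the rank of the family $1,L,\dots,L^{N-1}$, so it is
locally constant on a dense open set. There the coefficients of $\mu_u$ are
smooth, by Cramer's rule. By continuity of $b$, we may take $p$ in this set.

Use the basis chosen at $p$ at all nearby points, so that $L=h$ as matrices.
Differentiate $\mu_u(L(u))=0$ at $p$ along the $i$th basis vector, extending
derivatives by complex linearity, and take the $(j,k)$ entry. The terms with
differentiated coefficients are diagonal and do not contribute. The $(j,k)$
entry of $\pa_i(L^r)$ is $r\lambda^{r-1}\pa_ih^{jk}$ for $r\ge1$. Hence
$\mu_p'(\lambda)\,\pa_ih^{jk}=0$. The roots of $\mu_p$ are simple, so
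$\pa_ih^{jk}=0$. By (\ref{S}) and (\ref{AB}),
$b^{ji}_k=-\pa_ih^{jk}=0$, as required.
\end{rem}

Jordan blocks cannot be allowed in general. The bracket associated with the
Lie algebra of vector fields on the plane \cite{DN84,M88} has, in the
coordinates used in \cite{FLS},
\[
g=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
h=\begin{pmatrix}-2u^1&u^2\\u^2&0\end{pmatrix},\qquad
hg^{-1}=\begin{pmatrix}u^2&-2u^1\\0&u^2\end{pmatrix}.
\]
The double eigenvalue $u^2$ is not constant, so no change of coordinates makes
this bracket constant.

\end{document}
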